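\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bl}{\mathscr{B}}
\newcommand{\Cfb}{\mathscr{C}}
\newcommand{\Verma}{\overline{M}}
\newcommand{\Fus}[1]{\mathfrak{I}\tbinom{#1}{M^1\;M^2}}
\newcommand{\br}[3]{\langle #1\,|\,#2\,|\,#3\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
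\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Twisted restricted conformal blocks and fusion rules]
{Twisted restricted conformal blocks and fusion rules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{vertex operator algebra, twisted module, correlation function, fusion rule}
\subjclass[2020]{17B69, 81T40}

\begin{abstract}
In this paper, we give a short proof of the theorem of Gao, Liu, and Zhu that identifies $g$-twisted restricted conformal blocks with $g$-twisted (restricted) correlation functions and with intertwining operators, and hence of the twisted Fusion Rules Theorem. All the correlation functions of a block are given by one formula, as matrix coefficients of products of vertex operators on the untwisted module. Cauchy's theorem then shows that their contour integrals respect the defining relations of the generalized Verma modules.
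\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{fusion rules} of a vertex operator algebra (VOA) $V$ are the dimensions of its spaces of \emph{intertwining operators}. Frenkel and Zhu \cite{FZ} stated a formula for them in terms of bimodules over Zhu's algebra \cite{Z}. Li \cite{Li99} showed that the formula needs a hypothesis on two of the three modules, and proved it when they are generalized Verma modules. Gao, Liu, and Zhu extended it to modules twisted by an automorphism $g$ of finite order, as the last link in the following chain of isomorphisms \cite[Theorems 2.24, 3.16, 4.5, and 6.5]{GLZ1}. All the terms are defined below.

\begin{theorem}\label{thm:main}
Let $M^1$ be an admissible untwisted $V$-module of conformal weight $h_1$. Let $U^2$ be a left and $U^3$ a right $A_g(V)$-module, on which $[\omega]$ acts by scalars $h_2$ and $h_3$. Let $M^2=\Verma(U^2)$ and $N^3=\Verma(U^3)$ be the generalized Verma modules. Then
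\begin{align*}
\Fus{(N^3)'}&\cong\Cor(N^3,M^1,M^2)\cong\Cor(U^3,M^1,U^2)\cong\Cfb(U^3,M^1,U^2)\\
&\cong\bigl(U^3\otimes_{A_g(V)}A_g(M^1)\otimes_{A_g(V)}U^2\bigr)^*.
\end{align*}
The first isomorphism holds for any admissible $g$-twisted $M^2$ and $g^{-1}$-twisted $N^3$ of conformal weights $h_2$ and $h_3$.
\end{theorem}

The hard step is to extend a functional $\varphi$ on $U^3\otimes M^1\otimes U^2$ to the whole of $N^3\otimes M^1\otimes M^2$. The proof in \cite{GLZ1}, which follows \cite{Z,Liu}, defines correlation functions by a recursion, verifies their locality and associativity by long computations, and builds twisted modules from them. The sequel \cite{GLZ2} works instead with twisted chiral Lie algebras on orbicurves, and \cite{Zy24} treats strongly rational VOAs by means of higher bimodules. A more conceptual route is Li's second proof of the untwisted theorem \cite{Li01}. It rests on the \emph{regular representation} \cite{Li02}: one constructs two commuting module structures on a subspace of the dual of a module, computes the bottom level, and converts homomorphisms into intertwining operators. Twisted versions of these tools are in \cite{LS,Zy25}.

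Our proof has two steps. First, the correlation functions need no recursion, because they are the sums of the series
\begin{equation}\label{eq:idea}
\varphi\bigl(u_3,\;Y(a^1,z_1-1)\cdots Y(a^n,z_n-1)v,\;u_2\bigr),
\end{equation}
which involve only the \emph{untwisted} module $M^1$. After denominators are cleared, the operators in \eqref{eq:idea} commute. Moving one of them to the right bounds the powers of its variable from below, and moving it to the left bounds them from above. What remains is therefore a polynomial, and locality and associativity are inherited from $M^1$. Second, we define the extension of $\varphi$ on words in the modes by integrating these functions over concentric circles. A single contour deformation gives the Jacobi identities at $0$, at $\infty$, and for the intertwining operator.

These two steps make up \S\ref{sec:reconstruct}, and they are the same for every $g$. No auxiliary module is constructed, and no chiral Lie algebra is used. Nor do we use the existence theorem of \cite{Z,DLM}, which says that $U$ embeds in $\Verma(U)$.

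The ingredients have earlier sources. The description of functionals on Zhu's bimodule by orders of poles is due to Li \cite{Li01}, and to Y.~Zhu \cite{Zy25} in the twisted case. Clearing denominators is the usual way to prove rationality \cite{FHL}. Applied to two operators, it also underlies the regular representation, which is the closest earlier work. The functions \eqref{eq:idea} are an instance of propagation of conformal blocks \cite{TUY,FBZ,GZ}, and the contour integrals go back to \cite{Z}. Our contribution is to treat all $n$ at once inside $M^1$ and to test the result directly against the presentation of the generalized Verma modules.

The proof is summarized in the following diagram, in which $\Bl$ is a space of trilinear forms and the vertical maps are restrictions:
\[
\begin{tikzcd}[column sep=huge,row sep=large]
\Cor(N^3,M^1,M^2)\arrow[r,"\text{Thm.~\ref{thm:cor}}"]\arrow[d]
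&\Bl(N^3,M^1,M^2)\arrow[d,"\text{Thm.~\ref{thm:extend}}"]
&\Fus{(N^3)'}\arrow[l,"\text{Prop.~\ref{prop:IO}}"']\\
\Cor(U^3,M^1,U^2)\arrow[r,"\text{Thm.~\ref{thm:cor}}"]
&\Bl(U^3,M^1,U^2)\arrow[r,equal,"\text{Prop.~\ref{prop:bimodule}}"]
&\Cfb(U^3,M^1,U^2).
\end{tikzcd}
\]

The paper is arranged as follows. In \S\ref{sec:blocks}, we define $\Bl$ and compare it with intertwining operators and with bimodules. In \S\ref{sec:reconstruct}, we prove the extension theorem. These two sections already give the formula for the fusion rules. In \S\ref{sec:cor}, we match $\Bl$ with the axiomatic correlation functions of \cite{GLZ1}. In \S\ref{sec:fusion}, we assemble the proof of Theorem~\ref{thm:main} and deduce the twisted Fusion Rules Theorem.

\subsection*{Convention}
Terms are set in \textbf{bold} where they are defined. We work over $\C$. Circles are oriented counterclockwise, and $\oint$ includes the factor $1/(2\pi\sqrt{-1})$. The symbol $\Res_x$ takes the coefficient of $x^{-1}$ in a formal series, while $\Res_{z=p}$ is the residue of a $1$-form at $p\in\mathbb{P}^1$. Vectors are homogeneous whenever their weights or degrees appear.

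\section{Space of twisted conformal blocks}\label{sec:blocks}

\subsection{Preliminaries}
Fix a VOA $(V,Y,\vac,\omega)$ and an automorphism $g$ of order $T$. For $0\le r<T$, let $V^r$ be the eigenspace of $g$ for the eigenvalue $e^{2\pi\sqrt{-1}\,r/T}$. The letter $a$ always denotes a homogeneous element of $V^r$.

\subsubsection*{Twisted modules}
A \textbf{mode} is a symbol $a(m)$, linear in $a$, with $m\in\frac rT+\Z$. Its degree is $\wt a-m-1$. An \textbf{admissible $g$-twisted module} \cite{DLM} is a $\frac1T\N$-graded space on which the modes act with these degrees, such that $\vac(m)=\delta_{m,-1}$ and the twisted Jacobi identity holds:
\begin{multline}\label{eq:Jacobi}
\sum_{i\ge0}\binom li\Bigl((-1)^i\,a(m+l-i)\,b(m'+i)-(-1)^{l-i}\,b(m'+l-i)\,a(m+i)\Bigr)\\
=\sum_{j\ge0}\binom mj\,(a_{(l+j)}b)(m+m'-j),\qquad l\in\Z.
\end{multline}
It has \textbf{conformal weight} $h$ if $L(0)=\omega(1)$ acts in degree $n$ as $h+n$. We then put $\wt=h+\deg$. Throughout, $M^1$ is an admissible untwisted module of conformal weight $h_1$. On $V$ and $M^1$ we write $Y(a,x)=\sum_l a_{(l)}x^{-l-1}$.

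We regard an admissible $g^{-1}$-twisted module $N^3$ as a \emph{right} module, by setting
\[
\sum_m v_3\,a(m)\,z^{-m-1}=Y_{N^3}\bigl(e^{zL(1)}(-z^{-2})^{L(0)}a,\,z^{-1}\bigr)v_3 .
\]
By the standard computation for contragredient modules (\cite{FHL,X}; see also \cite[\S2]{Zy25}), the module axioms for $N^3$ are equivalent to the axioms above for this right action, in which $a(m)$ \emph{lowers} degrees by $\wt a-m-1$. The graded dual $(N^3)'$ is an admissible $g$-twisted module under the transposed action.

\subsubsection*{Zhu's algebra and bimodule}
Put $\delta(r)=1$ if $r=0$ and $\delta(r)=0$ otherwise. Let
\[
k_a=\wt a-1+\delta(r)+\tfrac rT,
\]
the least element of $\frac rT+\Z$ that exceeds $\wt a-1$. For $v\in M^1$, set
\[
R_j(a,v)=\Res_x x^{-j}(1+x)^{k_a}Y(a,x)v,\qquad a\circ_g v=R_{1+\delta(r)}(a,v).
\]
For $r=0$, set also
\[
a*v=R_1(a,v),\qquad v*a=\Res_x x^{-1}(1+x)^{\wt a-1}Y(a,x)v,
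\]
and let both products be zero for $r\ne0$. Let $A_g(M^1)$ be the quotient of $M^1$ by the span of all $a\circ_g v$. Then $A_g(V)$ is an associative algebra under $*$, in which the class $[a]$ vanishes for $r\neq0$ \cite{DLM}, and $A_g(M^1)$ is an $A_g(V)$-bimodule \cite{JJ}. The bottom level of an admissible left or right module is an $A_g(V)$-module, with $[a]$ acting as $a(\wt a-1)$.

\subsubsection*{Generalized Verma modules}
Let $U^2$ be a left and $U^3$ a right $A_g(V)$-module. We let some of the modes act on them, by the rules
\begin{equation}\label{eq:bottom}
a(m)u_2=\begin{cases}[a]u_2,&m=\wt a-1,\\0,&m>\wt a-1,\end{cases}
\qquad
u_3\,a(m)=\begin{cases}u_3[a],&m=\wt a-1,\\0,&m<\wt a-1.\end{cases}
\end{equation}
The other modes are left undefined. The \textbf{generalized Verma module} $\Verma(U^2)$ of \cite{DLM} has the following presentation, which is the one used in \cite[\S3.2]{GLZ1}. It is spanned by the multilinear words $a^1(m_1)\cdots a^n(m_n)u_2$. The relations are \eqref{eq:bottom} and, at every position in a word, \eqref{eq:Jacobi} and
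\begin{equation}\label{eq:translation}
(L(-1)a)(m)=-m\,a(m-1).
\end{equation}
One first imposes \eqref{eq:bottom}, \eqref{eq:translation}, and the case $l=0$ of \eqref{eq:Jacobi}. This gives the module induced to the Lie algebra of modes. On it every sum in \eqref{eq:Jacobi} is finite, and one imposes the remaining cases. The right module $\Verma(U^3)$ is presented in the same way, with words $u_3\,a^1(m_1)\cdots a^n(m_n)$.

\subsection{Blocks and intertwining operators}
We treat two kinds of \textbf{datum} $\Sigma=(X^3,M^1,X^2)$ together.
\begin{itemize}
\item In a \textbf{full} datum, $X^2=M^2$ and $X^3=N^3$ are admissible left and right modules of conformal weights $h_2$ and $h_3$.
\item In a \textbf{restricted} datum, $X^2=U^2$ and $X^3=U^3$ are left and right $A_g(V)$-modules on which $[\omega]$ acts as $h_2$ and $h_3$. They are placed in degree $0$, and the modes act as in \eqref{eq:bottom}.
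\end{itemize}
We shall use the spaces of functions
\[
\cF(r_1,\dots,r_n)=z_1^{-r_1/T}\cdots z_n^{-r_n/T}\;\C\bigl[z_i^{\pm1},\,(z_i-1)^{-1},\,(z_i-z_j)^{-1}\bigr].
\]
Near $z_i=1$ we take the branch with $1^{1/T}=1$, and near $z_i=z_j$ the branch on which $z_i^{1/T}$ is close to $z_j^{1/T}$. Residues at $0$ and $\infty$ will only be taken of single-valued forms.

\begin{definition}\label{def:block}
A trilinear form $\Phi$ on $X^3\times M^1\times X^2$ is a \textbf{block} if, for all $a,v_3,v,v_2$, the series $\Phi(v_3,Y(a,z-1)v,v_2)$ is the expansion at $z=1$ of some $f\in\cF(r)$, and
\begin{equation}\label{eq:block}
\Res_{z=0}z^mf\,dz=\Phi(v_3,v,a(m)v_2),\qquad
-\Res_{z=\infty}z^mf\,dz=\Phi(v_3\,a(m),v,v_2).
\end{equation}
Each equality is required for all $m\in\frac rT+\Z$ for which its right side is defined. The space of blocks is denoted by $\Bl(\Sigma)$.
\end{definition}

Let $\Sigma$ be full. An \textbf{intertwining operator} \cite{X} is a linear map $I(\cdot,w)\colon M^1\to\Hom(M^2,(N^3)')\{w\}$ such that each $I(v,w)v_2$ is lower truncated, $I(L(-1)v,w)=\partial_wI(v,w)$, and the matrix coefficients $\Psi(v_3,v,v_2)=\langle v_3,I(v,w)v_2\rangle$ satisfy the twisted Jacobi identity
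\begin{multline}\label{eq:JacobiIO}
\sum_{i\ge0}\binom li\Bigl((-w)^i\,\Psi(v_3\,a(m+l-i),v,v_2)-(-w)^{l-i}\,\Psi(v_3,v,a(m+i)v_2)\Bigr)\\
=\sum_{j\ge0}\binom mj w^{m-j}\,\Psi(v_3,a_{(l+j)}v,v_2)
\end{multline}
for $m\in\frac rT+\Z$ and $l\in\Z$. These operators form the space $\Fus{(N^3)'}$. The next two statements are standard (cf.\ \cite{FHL,FBZ} and \cite[Proposition 12.2]{HL}).

\begin{lemma}\label{lem:residue}
For a full datum, a trilinear form $\Phi$ is a block if and only if it satisfies \eqref{eq:JacobiIO} with $w=1$.
\end{lemma}

\begin{proof}
For a block, \eqref{eq:JacobiIO} is the residue theorem for $z^m(z-1)^lf\,dz$.

Conversely, assume \eqref{eq:JacobiIO} with $w=1$, and choose $k\in\frac rT+\Z$ such that $a(m)v_2=0$ for $m\ge k$. For $m=k$, the right side of \eqref{eq:JacobiIO} is the coefficient of $x^{-l-1}$ in $p(x)=(1+x)^k\Phi(v_3,Y(a,x)v,v_2)$, and the left side vanishes for $l\ll0$. Thus $p$ is a Laurent polynomial, and we take $f=z^{-k}p(z-1)$.

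Let $c(m)$ and $d(m)$ be the differences between the two sides of the first and second equalities in \eqref{eq:block}. Then $c(m)=0$ for $m\ge k$, and $d(m)=0$ for $m\ll0$. Subtracting \eqref{eq:JacobiIO} from the residue theorem gives
\[
\sum_{i\ge0}\binom li\bigl((-1)^i\,d(m+l-i)-(-1)^{l-i}\,c(m+i)\bigr)=0 .
\]
With $m=k$, induction on $l$ shows that $d=0$. With $l=0$, we then get $c=0$.
\end{proof}

\begin{proposition}\label{prop:IO}
For a full datum, evaluation at $w=1$ is an isomorphism $\Fus{(N^3)'}\cong\Bl(N^3,M^1,M^2)$.
\end{proposition}

\begin{proof}
The case $a=\omega$, $m=1$, $l=0$ of \eqref{eq:JacobiIO} reads
\begin{equation}\label{eq:Euler}
w\,\Psi(v_3,L(-1)v,v_2)=e\,\Psi(v_3,v,v_2),\qquad e=\wt v_3-\wt v-\wt v_2 .
\end{equation}
So, given \eqref{eq:JacobiIO}, the derivative property says exactly that $\Psi=w^e\,\Phi$ with $\Phi$ independent of $w$. Any $\Psi$ of this form defines a lower truncated series $I(v,w)v_2$ with coefficients in $(N^3)'$. Moreover, all terms of \eqref{eq:JacobiIO} then carry the same power of $w$, so it suffices to impose that identity at $w=1$. Now apply Lemma~\ref{lem:residue}.
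\end{proof}

\subsection{Restricted blocks and \texorpdfstring{$A_g(V)$}{Ag(V)}-bimodules}
Let $\Sigma$ be restricted. The space $\Cfb(U^3,M^1,U^2)$ of \textbf{$g$-twisted restricted conformal blocks} \cite[Definition 4.1]{GLZ1} consists of the functionals on $U^3\otimes M^1\otimes U^2$ that vanish on
\begin{align}
&u_3\otimes(L(-1)+L(0)+h_2-h_3)v\otimes u_2,\label{eq:J1}\\
&u_3[a]\otimes v\otimes u_2-u_3\otimes(a*v)\otimes u_2&&(r=0),\label{eq:J2}\\
&u_3\otimes v\otimes[a]u_2-u_3\otimes(v*a)\otimes u_2&&(r=0),\label{eq:J3}\\
&u_3\otimes(a\circ_gv)\otimes u_2&&(r\ne0).\label{eq:J4}
\end{align}

\begin{proposition}\label{prop:bimodule}
As spaces of trilinear forms,
\[
\Cfb(U^3,M^1,U^2)=\bigl(U^3\otimes_{A_g(V)}A_g(M^1)\otimes_{A_g(V)}U^2\bigr)^*=\Bl(U^3,M^1,U^2).
\]
\end{proposition}

\begin{proof}
As in \cite[Lemma 2.1.2]{Z}, integration by parts gives
\begin{equation}\label{eq:parts}
R_j(L(-1)a,v)=j\,R_{j+1}(a,v)+(j-k_a-1)\,R_j(a,v).
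\end{equation}

The middle space is defined by \eqref{eq:J2}, \eqref{eq:J3}, and \eqref{eq:J4} for \emph{all} $r$. Since $\omega*v-v*\omega=(L(-1)+L(0))v$, the element \eqref{eq:J1} is the difference of \eqref{eq:J3} and \eqref{eq:J2} for $a=\omega$. For $r=0$, put $b=L(-1)a+L(0)a$. Then $[b]=[a\circ_g\vac]=0$, and $a\circ_gv=b*v$ by \eqref{eq:parts} with $j=1$. So \eqref{eq:J4} for $r=0$ follows from \eqref{eq:J2}. This proves the first equality.

For the second, let $\varphi$ be a trilinear form and put
\[
p(x)=(1+x)^{k_a}\varphi(u_3,Y(a,x)v,u_2).
\]
The function $f$ of Definition~\ref{def:block}, if it exists, is $z^{-k_a}p(z-1)$. Its existence, together with the conditions \eqref{eq:block} for $m\ne\wt a-1$, amounts to
\[
p(x)\in x^{\delta(r)-1}\,\C[x^{-1}].
\]
Indeed, the conditions at $0$ say that $z^{k_a}f$ has no pole there, so that $p$ is a Laurent polynomial, and those at $\infty$ say that $\deg p<\delta(r)$. Equivalently, $\varphi(u_3,R_j(a,v),u_2)=0$ for all $j\ge1+\delta(r)$. By \eqref{eq:parts} and induction on $j$, this holds for all $a$ and $v$ if and only if $\varphi$ vanishes on \eqref{eq:J4} for all $r$.

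Assume this. The index $m=\wt a-1$ occurs only for $r=0$, and then the left sides of \eqref{eq:block} are
\[
p(-1)=\Res_x\frac{p(x)}{x(1+x)}=\varphi(u_3,v*a,u_2),\qquad
p(\infty)=\Res_x\frac{p(x)}{x}=\varphi(u_3,a*v,u_2).
\]
So the two remaining conditions say that $\varphi$ vanishes on \eqref{eq:J3} and \eqref{eq:J2}.
\end{proof}

\section{Reconstructing blocks from the bottom levels}\label{sec:reconstruct}

\subsection{The \texorpdfstring{$(n+3)$}{(n+3)}-point functions of a block}

\begin{proposition}\label{prop:functions}
Let $\Phi$ be a block for a full or restricted datum, and let $a^i\in V^{r_i}$. In the domain $1>|z_1-1|>\dots>|z_n-1|>0$, the series
\begin{equation}\label{eq:series}
\Phi\bigl(v_3,\;Y(a^1,z_1-1)\cdots Y(a^n,z_n-1)v,\;v_2\bigr)
\end{equation}
is the expansion of a function $F\br{v_3}{(a^1,z_1)\cdots(a^n,z_n)\,v}{v_2}$ in $\cF(r_1,\dots,r_n)$. These functions have the following properties, in which unchanged arguments are omitted.
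\begin{enumerate}[label=\textup{(F\arabic*)}]
\item \textbf{Locality}: $F$ is symmetric in the pairs $(a^i,z_i)$.
\item \textbf{Vacuum and derivative properties}: a pair $(\vac,z)$ may be deleted, and $F\langle(L(-1)a,z)\rangle=\partial_zF\langle(a,z)\rangle$.
\item \textbf{Associativity}: for $l\in\Z$,
\begin{align*}
\Res_{z=1}(z-1)^lF\langle(a,z)\cdots v\rangle\,dz&=F\langle\cdots a_{(l)}v\rangle,\\
\Res_{z=y}(z-y)^lF\langle(a,z)(b,y)\cdots\rangle\,dz&=F\langle(a_{(l)}b,y)\cdots\rangle .
\end{align*}
\item \textbf{Generating properties}: whenever the right side is defined,
\begin{align*}
\Res_{z=0}z^mF\br{v_3}{(a,z)\cdots}{v_2}\,dz&=F\br{v_3}{\cdots}{a(m)v_2},\\
-\Res_{z=\infty}z^mF\br{v_3}{(a,z)\cdots}{v_2}\,dz&=F\br{v_3\,a(m)}{\cdots}{v_2}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
We have $a^i(m)v_2=0$ for $m\gg0$ and $v_3\,a^i(m)=0$ for $m\ll0$. By \eqref{eq:block}, there are therefore $k_i\in\frac{r_i}T+\Z$ and $d\in\Z$ such that
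\begin{equation}\label{eq:bound}
(1+x)^{k_i}\,\Phi(v_3,Y(a^i,x)v',v_2)\in x^d\,\C[x^{-1}]\qquad\text{for \emph{all} }v'\in M^1 .
\end{equation}
Choose $N\in\N$ such that $a^i_{(l)}a^j=0$ and $a^i_{(l)}v=0$ for all $i,j$ and all $l\ge N$. Put $x_i=z_i-1$ and
\[
P=\prod_i(1+x_i)^{k_i}x_i^N\prod_{i<j}(x_i-x_j)^N\cdot
\Phi\bigl(v_3,\;Y(a^1,x_1)\cdots Y(a^n,x_n)v,\;v_2\bigr).
\]
By locality on $M^1$, the vertex operators can be reordered without changing $P$. Placing $Y(a^i,x_i)$ on the far right shows that $P$ has no negative powers of $x_i$. Placing it on the far left and using \eqref{eq:bound} shows that $P$ has no powers of $x_i$ above $d+nN$. Hence $P$ is a polynomial. Define
\[
F=\frac{P(z_1-1,\dots,z_n-1)}{\prod_i z_i^{k_i}(z_i-1)^N\prod_{i<j}(z_i-z_j)^N}\in\cF(r_1,\dots,r_n).
\]
The series \eqref{eq:series} lies in the field $\C((x_1))\cdots((x_n))$, and division in this field shows that it is the expansion of $F$. The same argument applies to every ordering of the operators, with the same $F$. This proves (F1).

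The other identities can be checked on expansions. Property (F2) is the corresponding property of $Y$ on $M^1$. The first formula of (F3) follows by placing $Y(a,z-1)$ on the far right. In the second, the residue is the difference of the integrals over two circles centered at $1$, passing just outside and just inside $y$. On these circles $F$ is given by the series with $a,b$ in the two possible orders. So the formula is the identity
\[
Y(a_{(l)}b,x')=\Res_x\bigl((x-x')^l\,Y(a,x)Y(b,x')-(-x'+x)^l\,Y(b,x')Y(a,x)\bigr)
\]
on $M^1$.

For (F4), let the other variables $z_1,\dots,z_n$ lie within $\frac12$ of $1$. The left sides are then integrals over $|z|=\frac14$ and $|z|=2$. These commute with the integrals over small circles about $z_i=1$ that extract the coefficient of $\prod_i(z_i-1)^{-l_i-1}$. By (F3), this extraction deletes the pairs $(a^i,z_i)$ and replaces $v$ by $a^1_{(l_1)}\cdots a^n_{(l_n)}v$. It thus turns (F4) into \eqref{eq:block}.
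\end{proof}

\subsection{Extending restricted blocks}

\begin{theorem}\label{thm:extend}
For a restricted datum $(U^3,M^1,U^2)$, the restriction map
\[
\Bl\bigl(\Verma(U^3),M^1,\Verma(U^2)\bigr)\longrightarrow\Bl(U^3,M^1,U^2)
\]
is an isomorphism.
\end{theorem}

\begin{proof}
Suppose a block satisfies $\Phi(v_3,\cdot,v_2)=0$. Then the functions $f$ in \eqref{eq:block} vanish, so $\Phi(v_3\,a(m),\cdot,v_2)=\Phi(v_3,\cdot,a(m)v_2)=0$. Since $U^2$ and $U^3$ generate the two modules, restriction is injective.

Now let $\varphi\in\Bl(U^3,M^1,U^2)$, and let $F$ denote its functions from Proposition~\ref{prop:functions}. Define $\Phi$ on words by
\begin{multline}\label{eq:extension}
\Phi\bigl(u_3\,a^1(m_1)\cdots a^p(m_p),\;v,\;a^{p+1}(m_{p+1})\cdots a^n(m_n)\,u_2\bigr)\\
=\oint\!\cdots\!\oint F\br{u_3}{(a^1,z_1)\cdots(a^n,z_n)\,v}{u_2}\;z_1^{m_1}\cdots z_n^{m_n}\,dz_1\cdots dz_n ,
\end{multline}
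where the integrals are over circles centered at $0$ with
\[
|z_1|>\dots>|z_p|>1>|z_{p+1}|>\dots>|z_n|.
\]
The integrand is a rational function with no poles in this region, so the radii are immaterial. For $n=0$ we recover $\varphi$. We check that $\Phi$ respects the relations of both generalized Verma modules.

If $p<n$, the integral over $z_n$ is the residue at $0$. If $p>0$, the integral over $z_1$ is minus the residue at $\infty$. So \eqref{eq:bottom} follows from (F4). The relation \eqref{eq:translation} follows from (F2) and integration by parts.

For \eqref{eq:Jacobi}, consider two adjacent letters $a$ and $b$ in either word, with variables $z$ and $y$. Fix all the variables except $z$. Choose $\rho_-<|y|<\rho_+$ so that the closed annulus with these radii contains neither $1$ nor any fixed variable other than $y$. By Cauchy's theorem and (F3),
\begin{equation}\label{eq:Cauchy}
\Bigl(\oint_{|z|=\rho_+}-\oint_{|z|=\rho_-}\Bigr)z^m(z-y)^l\,F\langle(a,z)(b,y)\rangle\,dz
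=\sum_{j\ge0}\binom mj y^{m-j}\,F\langle(a_{(l+j)}b,y)\rangle .
\end{equation}
Expand $(z-y)^l$ in its uniformly convergent binomial series on each circle. Multiply by $y^{m'}$ and by the monomials of the other letters, and integrate over the remaining variables. The outer circle gives words with $a$ before $b$. By (F1), the inner circle gives words with $b$ before $a$. The result is exactly \eqref{eq:Jacobi}, inserted at the chosen position and evaluated under $\Phi$. The case $l=0$ shows that $\Phi$ descends to the induced modules, and the other cases then show that it descends to $\Verma(U^3)$ and $\Verma(U^2)$.

Finally, insert a pair $(a,z)$ in \eqref{eq:extension} and take $|z_p|>\rho_+>1>\rho_->|z_{p+1}|$. By the first formula of (F3), the identity \eqref{eq:Cauchy} holds with the point $1$ in place of $y$ and $v$ in place of $b$. Expanding and integrating as before gives \eqref{eq:JacobiIO} with $w=1$. By Lemma~\ref{lem:residue}, $\Phi$ is a block.
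\end{proof}

\section{Space of \texorpdfstring{$g$}{g}-twisted correlation functions}\label{sec:cor}

In the correlation functions of \cite{GLZ1}, the module $M^1$ sits at a variable point $w$. We now show that this carries no further information. Put $h=h_1+h_2-h_3$.

\begin{definition}[{\cite[\S2.3 and \S3.1]{GLZ1}}]\label{def:cor}
The space $\Cor(\Sigma)$ of \textbf{$g$-twisted correlation functions} consists of the multilinear families
\[
S\br{v_3}{(a^1,z_1)\cdots(a^n,z_n)(v,w)}{v_2}\in
\prod_i z_i^{-r_i/T}\cdot\C\bigl[z_i^{\pm1},\,w^{\pm1/T},\,(z_i-w)^{-1},\,(z_i-z_j)^{-1}\bigr]
\]
that satisfy (F1)--(F3), with $w$ in place of the point $1$, as well as
\begin{equation}\label{eq:wder}
\partial_w\bigl(w^{-h}S\langle\cdots(v,w)\rangle\bigr)=w^{-h}S\langle\cdots(L(-1)v,w)\rangle
\end{equation}
and the following further axioms.
\begin{itemize}
\item For a full datum: (F4) holds, and the order of the pole of $S\br{v_3}{(v,w)}{v_2}$ at $w=0$ has a bound independent of $v_3$ (\textbf{truncation}).
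\item For a restricted datum: $S\br{u_3}{(v,w)}{u_2}\in\C\,w^{-\deg v}$ (\textbf{monomial property}), and $s(z)=S\br{u_3}{(a,z)\cdots}{u_2}$ satisfies the \textbf{recursive formulas}
\begin{align}
s(z)&=z^{-\wt a}\,S\br{u_3[a]}{\cdots}{u_2}+\Pi_{k_a}(z),\label{eq:rec3}\\
s(z)&=z^{-\wt a}\,S\br{u_3}{\cdots}{[a]u_2}+\Pi_{k_a-\delta(r)}(z).\label{eq:rec2}
\end{align}
Here, with $(a^0,z_0)=(v,w)$,
\[
\Pi_k(z)=\sum_{j=0}^n\sum_{i\ge0}\frac{z^{-k}}{i!}\,\partial_{z_j}^i\Bigl(\frac{z_j^k}{z-z_j}\Bigr)\,
S\br{u_3}{\cdots(a_{(i)}a^j,z_j)\cdots}{u_2}.
\]
\end{itemize}
\end{definition}

In \cite{GLZ1} the residues at $0$ and $\infty$ are taken on a $T$-fold cover of $\mathbb{P}^1$, which accounts for a factor $T$ in the form of (F4) given there.

\begin{lemma}\label{lem:recursion}
Given \textup{(F1)} and \textup{(F3)}, the two recursive formulas together are equivalent to \textup{(F4)}.
\end{lemma}

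\begin{proof}
Let $k\in\frac rT+\Z$. By (F3),
\[
z^k\,\Pi_k(z)=\sum_{j=0}^n\Res_{\zeta=z_j}\frac{\zeta^ks(\zeta)}{z-\zeta}\,d\zeta ,
\]
which is the sum of the principal parts of the rational function $z^ks(z)$ at $z_0,\dots,z_n$. By partial fractions, \eqref{eq:rec3} says that $z^{k_a}s(z)$ is regular at $0$ and tends to $S\br{u_3[a]}{\cdots}{u_2}$ at $\infty$. If $r\ne0$, then $[a]=0$ and \eqref{eq:rec2} is the same formula. If $r=0$, then \eqref{eq:rec2} says that $z^{\wt a-1}s(z)$ vanishes at $\infty$ and has principal part $z^{-1}S\br{u_3}{\cdots}{[a]u_2}$ at $0$. In view of \eqref{eq:bottom}, these conditions together are (F4).
\end{proof}

\begin{theorem}\label{thm:cor}
For a full or restricted datum, evaluation of the three-point function at $w^{1/T}=1$ is an isomorphism $\Cor(\Sigma)\cong\Bl(\Sigma)$.
\end{theorem}

\begin{proof}
Let $S\in\Cor(\Sigma)$, and let $\Phi$ be the value of its three-point function. By Lemma~\ref{lem:recursion}, $S$ satisfies (F4) for both kinds of datum. The case $n=1$ of (F3) and (F4) says that $\Phi$ is a block. The residue theorem for $z\,S\br{v_3}{(\omega,z)(v,w)}{v_2}\,dz$ gives \eqref{eq:Euler} for the three-point function. With \eqref{eq:wder}, this forces
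\begin{equation}\label{eq:monomial}
S\br{v_3}{(v,w)}{v_2}=\Phi_w(v_3,v,v_2):=w^{\deg v_3-\deg v-\deg v_2}\,\Phi(v_3,v,v_2).
\end{equation}
By (F3), the iterated expansion of a general $S$ at $z_i=w$ is then
\begin{equation}\label{eq:expandw}
\Phi_w\bigl(v_3,\;Y(a^1,z_1-w)\cdots Y(a^n,z_n-w)v,\;v_2\bigr).
\end{equation}
Hence $\Phi$ determines $S$.

Conversely, given a block $\Phi$ with functions $F$, put
\[
S=w^{\deg v_3-\deg v-\deg v_2-\sum_i\wt a^i}\,
F\br{v_3}{(a^1,z_1/w)\cdots(a^n,z_n/w)\,v}{v_2}.
\]
This function lies in the required space and has the expansion \eqref{eq:expandw}. Properties (F1)--(F4) follow from those of $F$ by rescaling, and Lemma~\ref{lem:recursion} gives the recursive formulas. Truncation and the monomial property are clear from \eqref{eq:monomial}.

It remains to check \eqref{eq:wder}. The residue theorem for $zf\,dz$, with $a=\omega$ in Definition~\ref{def:block}, gives \eqref{eq:Euler} for $\Phi$ at $w=1$. This is \eqref{eq:wder} for $n=0$. The general case follows by differentiating \eqref{eq:expandw} and using $[L(-1),Y(a,x)]=\partial_xY(a,x)$.
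\end{proof}

\section{The twisted Fusion Rules Theorem}\label{sec:fusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first isomorphism holds for every full datum, by Proposition~\ref{prop:IO} and Theorem~\ref{thm:cor}. The generalized Verma modules have conformal weights $h_2$ and $h_3$, because $[L(0),a(m)]=(\wt a-m-1)\,a(m)$. So the second isomorphism follows from Theorems~\ref{thm:extend} and~\ref{thm:cor}. The last two follow from Theorem~\ref{thm:cor} and Proposition~\ref{prop:bimodule}.
\end{proof}

\begin{corollary}[{\cite[Theorem 6.5]{GLZ1}}]\label{cor:fusion}
Let $M^2$ and $M^3$ be admissible $g$-twisted modules of conformal weights $h_2$ and $h_3$, where $M^3$ is \textbf{ordinary}, that is, has finite-dimensional levels. If $M^2$ and $(M^3)'$ are the generalized Verma modules of their bottom levels, then
\[
\Fus{M^3}\cong\Cor\bigl(M^3(0)^*,M^1,M^2(0)\bigr)\cong
\bigl(M^3(0)^*\otimes_{A_g(V)}A_g(M^1)\otimes_{A_g(V)}M^2(0)\bigr)^*.
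\]
If $V$ is $g$-rational, this holds for every irreducible untwisted module $M^1$ and all irreducible $g$-twisted modules $M^2$ and $M^3$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main} for $N^3=(M^3)'$, since $(N^3)'=M^3$.

Let $V$ be $g$-rational, which means that every admissible $g$-twisted module is completely reducible. Irreducible admissible $g$-twisted modules are then ordinary \cite[Theorem 8.1]{DLM}. We grade them so that their bottom levels are nonzero.

The kernel of the surjection $\Verma(M^2(0))\to M^2$ is zero in degree $0$. A complement of the kernel therefore contains the generators, and so the kernel is zero.

Similarly, put $N=\Verma(M^3(0)^*)$. The surjection from $N$ onto the irreducible module $(M^3)'$ dualizes to an embedding $M^3\to N'$, which is bijective in degree $0$. A complement $K$ of its image is zero in degree $0$. Since $N$ is generated by its bottom level, $K$ pairs trivially with $N$. Thus $K=0$ and $N\cong(M^3)'$, and the first claim applies.
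\end{proof}

\begin{remark}
The finiteness of the levels of $M^3$ serves only to identify $M^3$ with $(M^3)''$, and it is part of the definition of a $g$-twisted module in \cite{GLZ1}. It is also automatic when $(M^3)'$ is generated by an irreducible $A_g(V)$-module $M^3(0)^*$, as is assumed in the introduction of \cite{GLZ1}: each dual space $M^3(n)^*$ then has at most countable dimension, and so is finite-dimensional. Without it, $M^3$ must be replaced by $(M^3)''$, as in Theorem~\ref{thm:main}. For example, if $V=M^1=M^2=\C$ and $M^3$ is any vector space, the outer terms in Corollary~\ref{cor:fusion} are $M^3$ and $(M^3)^{**}$.
\end{remark}

\begin{remark}
By the proof of Proposition~\ref{prop:bimodule}, the element \eqref{eq:J1} already vanishes in the tensor product. Hence $A_g(M^1)$ may be replaced throughout by its quotient $B_{g,h_2-h_3}(M^1)$ by the image of $L(-1)+L(0)+h_2-h_3$, as in \cite[\S6.1]{GLZ1}.
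\end{remark}

\end{document}
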